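\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\et}{\operatorname{\acute{e}t}}
\newcommand{\ket}{\operatorname{k\acute{e}t}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
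\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Integral structure sheaves on open varieties]{Integral structure sheaves on open varieties: a short proof of Shao's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that the cohomology of $\OO^+/p^m$ along an exhaustion of a smooth Zariski-open subset of a quasi-compact rigid space is an almost constant pro-system. We give a short proof in which no transition map is computed. Such a pro-system is constant as soon as cohomology commutes with one countable direct sum, and this follows from the Gysin sequence. The method also gives the logarithmic version, without resolving toric singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a perfectoid extension of $\Q_p$ that contains all roots of unity, $\m$ is the maximal ideal of its valuation ring $\OO_K$, and $K^+$ is an open integrally closed subring of $\OO_K$.

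The purpose of this note is to give a simpler proof of the following theorem of Shao.

\begin{thm}[{\cite[Theorem 1.1]{Shao}}]\label{main}
Let $X$ be a quasi-compact and quasi-separated\footnote{Quasi-separatedness is implicit in \cite{Shao}, where rigid varieties are separated by convention. It cannot be dropped; see Remark \ref{nonqs}.} adic space, locally of finite type over $\Spa(K,K^+)$. Let $D\subset X$ be a Zariski-closed subset whose complement $U$ is smooth, and let $U_0\subset U_1\subset\cdots$ be quasi-compact open subspaces with union $U$. Then for all $i\geq0$ and $m\geq1$, restriction
$$H^i_{\et}(U,\OO^+/p^m)\longrightarrow\{H^i_{\et}(U_n,\OO^+/p^m)\}_{n\in\N}$$
is an almost isomorphism of pro-systems.
\end{thm}

Shao bounds the transition maps by a weight-by-weight computation of group cohomology on a perfectoid cover of a polydisc. The bound is carried over to $X$ by toric charts, Kiehl's tubular neighborhoods, hypercovers and spectral sequences of pro-objects, with Kummer \'etale cohomology supplying the constant value.

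Our proof has none of these steps. It stays on the \'etale site and works with $U$ itself instead of the $U_n$. Classes witnessing a failure of the theorem would have supports escaping to infinity. They could therefore be added up to a single class, with coefficients in a countable direct sum, that has infinitely many nonzero components. So it is enough to show that the cohomology of $U$ commutes with this direct sum. This property holds for quasi-compact quasi-separated spaces, and the Gysin sequence lets us remove one smooth divisor at a time.

Beyond the formalism of \'etale cohomology we quote two results. One is resolution of singularities, as in \cite{Shao}. The other is Scholze's primitive comparison theorem, which we need only for the projective line. This is an easy special case (Remark \ref{easy}), and it is the only place where perfectoid spaces enter. We prove the Gysin sequence from it.

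Purity for $\OO^+/p$ is known from Mann's Poincar\'e duality \cite[Theorem 3.10.20]{Mann}. Shao suggests in \cite[Remark 1.7]{Shao} that it should identify the cohomology of $U$ with Kummer \'etale cohomology. That is a statement about the derived limit, which in general does not determine the pro-system \cite[Remark 2.4]{Shao}. The point of this note is that purity with infinite direct sums as coefficients does determine it.

The same method proves the logarithmic version of the theorem. Shao's proof of this version relies on resolution of toric singularities and on invariance under log blow-ups \cite{ShaoLog}. We need neither.

\begin{thm}[{\cite[Theorem 1.2]{Shao}}]\label{mainlog}
Let $X$ be a quasi-compact and quasi-separated fs log adic space, log smooth over $\Spa(K,K^+)$. Let $U=X_{\tr}$ be the open locus where its log structure is trivial, and let $U_0\subset U_1\subset\cdots$ be quasi-compact open subspaces with union $U$. Then for all $i\geq0$ and $m\geq1$, restriction
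$$H^i_{\ket}(X,\OO^+/p^m)\longrightarrow\{H^i_{\et}(U_n,\OO^+/p^m)\}_{n\in\N}$$
is an almost isomorphism of pro-systems.
\end{thm}

Section \ref{proofmain} contains the whole proof of Theorem \ref{main}. Section \ref{prooflog} is needed only for Theorem \ref{mainlog}.

\begin{rem}
Several steps adapt known ideas. Lemma \ref{criterion} is a geometric form of Emmanouil's criterion, which tests an inverse system by the derived limit of its countable direct sum; see \cite{Emm} and \cite[Tag 091C]{Stacks}. Lemma \ref{rigidity} is a version of Suslin's rigidity argument \cite{Sus}, with cycle classes in place of transfers. Cycle classes of points on a $p$-adic disc are compared in \cite{LRZ}. The passage from $\PP^1$ and $\A^1$ to purity follows \cite[Exp.~XVI, \S3]{SGA4}. The principle that Chern classes and the cohomology of $\PP^1$ suffice for duality, also for $\OO^+/p$, is due to Zavyalov \cite{Zav}.
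\end{rem}

\subsection*{Notation and conventions}
A \emph{space} is an adic space locally of finite type over $\Spa(K,K^+)$, and qcqs means quasi-compact and quasi-separated. Cohomology without a subscript is \'etale cohomology \cite{Hub}. The symbols $\A^1$, $\PP^1$ and $\Gm$ denote analytifications, with coordinate $z$. We fix an isomorphism $\mu_p\simeq\F_p$, and we write $M^{(\N)}:=\bigoplus_{\N}M$.

Almost mathematics refers to $\m$. A map of inverse systems is an \emph{almost isomorphism of pro-systems} if it is an isomorphism of pro-objects in the category of almost modules. Thus for each $n$ there is a single $n'\geq n$ such that all of $\m$ kills the transition maps from level $n'$ to level $n$ on kernels and cokernels.

\section{The proof of Theorem \ref{main}}\label{proofmain}

We first remove the word ``almost''. The $K^+$-module $\m$ is an increasing union of free modules of rank one, so it is flat, and $\m^2=\m$. Put
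$$\f_m:=\m\otimes_{K^+}\OO^+/p^m.$$
The kernel and cokernel of $\f_m\to\OO^+/p^m$ are killed by $\m$, so this map induces almost isomorphisms on all cohomology groups. It therefore suffices to show that, with coefficients in $\f_m$, the maps in Theorems \ref{main} and \ref{mainlog} are isomorphisms of pro-systems.

\subsection{Pro-systems and direct sums}

Let $\g$ be an abelian \'etale sheaf on a space $U$. We say that $U$ is \emph{$\g$-compact} if
$$H^i(U,\g)^{(\N)}\longrightarrow H^i(U,\g^{(\N)})$$
is bijective for all $i$. A qcqs space is $\g$-compact for every $\g$, because its cohomology commutes with filtered colimits \cite[Lemma 2.3.13]{Hub}.

\begin{lem}\label{criterion}
Let $U$ be the increasing union of qcqs open subspaces $U_n$. If $U$ is $\g$-compact, then $H^i(U,\g)\to\{H^i(U_n,\g)\}_n$ is an isomorphism of pro-systems for all $i$.
\end{lem}

\begin{proof}
Let $j_n:U_n\to U$ be the inclusion. Put $Z_n:=U-U_n$ and $\Z_{Z_n}:=\Z/j_{n!}\Z$, so that $H^i_{Z_n}(U,\g)=\Hom(\Z_{Z_n},\g[i])$ in the derived category. By the long exact sequence of cohomology with supports, it suffices to show that $\{H^i_{Z_n}(U,\g)\}_n$ is pro-zero for all $i$.

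Suppose not. Then for some $i$ and $n$ there are classes $y_k\in H^i_{Z_k}(U,\g)$, one for each $k\geq n$, all with nonzero image in $H^i_{Z_n}(U,\g)$. On each $U_l$ only finitely many of the sheaves $\Z_{Z_k}$ are nonzero. Hence the quotient maps $\Z_{Z_n}\to\Z_{Z_k}$ define a map to the direct sum, and we can form
$$y:\ \Z_{Z_n}\longrightarrow\bigoplus_{k\geq n}\Z_{Z_k}\xrightarrow{\ \oplus y_k\ }\g^{(\N)}[i].$$
For every $k\geq n$, the $k$-th projection of $y$ is the image of $y_k$, which is nonzero. But $U$ and $U_n$ are both $\g$-compact, so the five lemma gives $H^i_{Z_n}(U,\g^{(\N)})=H^i_{Z_n}(U,\g)^{(\N)}$. Thus $y$ has only finitely many nonzero projections, a contradiction.
\end{proof}

By the five lemma and the exact sequences
\begin{equation}\label{devissage}
0\longrightarrow\f_1\xrightarrow{\ p^m\ }\f_{m+1}\longrightarrow\f_m\longrightarrow0,
\end{equation}
an $\f_1$-compact space is $\f_m$-compact for all $m$. So Theorem \ref{main} will follow once we show that $U$ is $\f_1$-compact.

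\subsection{The projective line}

From now on, \emph{$\f$ denotes either $\f_1$ or $\f_1^{(\N)}$}. This sheaf is defined on every space, and a morphism $f$ induces a map $f^{-1}\f\to\f$, hence a pullback $f^*$ on cohomology. For a space $S$, let $\pi:\PP^1_S\to S$ be the projection and let $h:=c_1(\OO(1))\in H^2(\PP^1_S,\F_p)$. We use only the following two properties of $\f$.

\begin{lem}\label{inputs}
Let $S$ be a space.
\begin{enumerate}
\item For a closed immersion $\iota:E\to S$, the map $\iota^{-1}\f\to\f$ is an isomorphism.
\item For all $i$, the following map is bijective:
$$H^i(S,\f)\oplus H^{i-2}(S,\f)\longrightarrow H^i(\PP^1_S,\f),\qquad(\alpha,\beta)\longmapsto\pi^*\alpha+\pi^*\beta\cup h.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $\f=M\otimes_{K^+}\OO^+/p$, where $M=\m$ or $M=\m^{(\N)}$.

(1) For $\OO^+/p$ this is a standard computation on stalks, using that $|f|\leq1$ and $|f|\leq|p|$ are open conditions \cite[Lemma 4.5.7]{DLLZ}. Now tensor with $M$.

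(2) The map $(1,h):\F_p\oplus\F_p[-2]\to R\pi_*\F_p$ is an isomorphism, by comparison with the algebraic projective line \cite[Theorem 3.7.2]{Hub}. Since $\pi$ is proper and smooth,
\begin{equation}\label{primitive}
R^q\pi_*\F_p\otimes\OO^+/p\longrightarrow R^q\pi_*(\OO^+/p)
\end{equation}
is an almost isomorphism for all $q$ \cite[Corollary 5.11]{Sch}. The functor $M\otimes_{K^+}-$ is exact, and it kills almost zero sheaves because $M=\m M$. It commutes with $R^q\pi_*$, because $\pi$ is qcqs and $M$ is a filtered colimit of finite free modules. Hence $(1,h):\f\oplus\f[-2]\to R\pi_*\f$ is an isomorphism. Apply $H^i(S,-)$.
\end{proof}

We also recall the Gysin map of an effective Cartier divisor $\iota:E\to S$. The line bundle $\OO(E)$, with its trivialization outside $E$, defines a class in $H^1_E(S,\Gm)$. Its Kummer boundary is the cycle class
$$[E]\in H^2_E(S,\F_p)=\Hom(\iota_*\F_p,\F_p[2]).$$
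By Lemma \ref{inputs}(1) we have $\iota_*\F_p\otimes\f=\iota_*\f$. So $[E]\otimes\f$ is adjoint to a map $g_E:\f\to R\iota^!\f[2]$ on $E$, whose formation commutes with \'etale base change on $S$. For $\xi\in H^i(S,\f)$ we have
\begin{equation}\label{projection}
\xi\cup[E]=g_E(\iota^*\xi)\quad\text{in }H^{i+2}_E(S,\f),
\end{equation}
since both sides are the composite $\iota_*\F_p\xrightarrow{1\otimes\xi}\iota_*\F_p\otimes\f[i]\xrightarrow{[E]\otimes1}\f[i+2]$.

\subsection{The key lemma}

We regard a function $a\in\OO(S)$ as a section of $\pi:\PP^1_S\to S$.

\begin{lem}\label{rigidity}
Let $a,b\in\OO(S)$, and let $\PP^1_S=V\cup V'$ be an open cover. Suppose that $V'$ is disjoint from $a(S)\cup b(S)$ and that $(z-a)/(z-b)$ is a $p$-th power in $\OO(V')^\times$. Then
$$a^*=b^*:H^i(V,\f)\longrightarrow H^i(S,\f).$$
\end{lem}

\begin{proof}
The closed set $Z:=\PP^1_S-V'$ contains both sections and lies in $V$, so cohomology with supports in $Z$ is the same for $V$ and for $\PP^1_S$. In $H^1_Z(\PP^1_S,\Gm)$, the classes of the divisors $a(S)$ and $b(S)$ differ by the image of $(z-a)/(z-b)\in\OO(V')^\times$, hence by a multiple of $p$. Thus $[a(S)]$ and $[b(S)]$ have the same image $e\in H^2_Z(\PP^1_S,\F_p)$.

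Let $\xi\in H^i(V,\f)$. The classes $\xi$ and $\pi^*a^*\xi$ have the same restriction to $a(S)$, and likewise for $b$. So \eqref{projection}, applied on $V$, gives
$$\pi^*a^*\xi\cup e=\xi\cup e=\pi^*b^*\xi\cup e\quad\text{in }H^{i+2}_Z(V,\f)=H^{i+2}_Z(\PP^1_S,\f).$$
Forgetting supports sends $e$ to $h$. Hence $\pi^*(a^*\xi-b^*\xi)\cup h=0$, and Lemma \ref{inputs}(2) shows that $a^*\xi=b^*\xi$.
\end{proof}

To apply the lemma, note that $1-w$ is the $p$-th power of a unit whenever $w$ is a function with $|w|\leq|p|^3$. Indeed, the binomial series converges, because $\bigl|\binom{1/p}{k}\bigr|\leq|p|^{-2k}$.

\begin{cor}\label{homotopy}
For every space $Y$, the pullback $H^i(Y,\f)\to H^i(\A^1_Y,\f)$ is bijective.
\end{cor}

\begin{proof}
For any $S$ and any $a,b\in\OO(S)$, Lemma \ref{rigidity} applies to
$$V=\A^1_S,\qquad V'=\{|a/z|\leq|p|^3,\ |b/z|\leq|p|^3\}\subset\PP^1_S-\{z=0\},$$
since $(z-a)/(z-b)=(1-a/z)/(1-b/z)$. So all sections of $\A^1_S$ induce the same map on cohomology.

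Now take $S=\A^1_Y$, and pull a class $\xi\in H^i(\A^1_Y,\f)$ back along the second projection of $\A^1_S=\A^1_Y\times_Y\A^1_Y$. Comparing the diagonal section with the zero section shows that $\xi$ comes from $Y$. This proves surjectivity. Injectivity holds because $\A^1_Y\to Y$ has a section.
\end{proof}

\subsection{The case of a smooth divisor}

\begin{prop}\label{purity}
Let $E$ be a smooth divisor in a smooth space $X$. Then $g_E$ is an isomorphism. Consequently there are long exact sequences
$$\cdots\to H^{i-2}(E,\f)\to H^i(X,\f)\to H^i(X-E,\f)\to H^{i-1}(E,\f)\to\cdots,$$
compatible with the inclusions $\f_1\to\f_1^{(\N)}$ of the summands.
\end{prop}

\begin{proof}
Locally, $X$ has an \'etale map to $\PP^1_S$, with $S$ an affine space, such that $E$ is the preimage of the section $\infty$. So we may assume that $(X,E)=(\PP^1_S,\infty)$.

By Corollary \ref{homotopy}, restriction maps $\pi^*H^i(S,\f)$ isomorphically onto $H^i(\A^1_S,\f)$ for all $i$. The long exact sequence of cohomology with supports therefore gives
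$$H^i_\infty(\PP^1_S,\f)\xrightarrow{\ \sim\ }H^i(\PP^1_S,\f)/\pi^*H^i(S,\f).$$
For $\beta\in H^{i-2}(S,\f)$, this isomorphism sends $g_\infty(\beta)$ to $\pi^*\beta\cup h$, by \eqref{projection}. By Lemma \ref{inputs}(2), the map $g_\infty:H^{i-2}(S,\f)\to H^i_\infty(\PP^1_S,\f)$ is thus bijective. The same holds with $S$ replaced by any object of $S_{\et}$, so $g_\infty$ is an isomorphism in the derived category.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $U=X-D$ is $\f_1$-compact.

Suppose first that $X$ is smooth and that $D=D_1\cup\dots\cup D_r$ is a union of smooth divisors crossing normally. We induct on $r$. If $r=0$, then $U$ is qcqs. Otherwise put $D':=D_1\cup\dots\cup D_{r-1}$. By induction, $X-D'$ and $D_r-D'$ are $\f_1$-compact. The second space is a smooth divisor in the first, with complement $U$. So $U$ is $\f_1$-compact by Proposition \ref{purity} and the five lemma.

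Next let $X=\Spa(A,A^+)$ be affinoid. Then $A$ is an excellent $\Q$-algebra, and $D$ comes from a closed subset of $\Spec A$ with regular complement. Apply resolution of singularities to the reduced irreducible components of $\Spec A$ not contained in $D$ (see \cite[Theorem 1.1]{Tem}, and \cite[2.4]{dJ} for strictness). We get a projective morphism $X'\to\Spec A$ which is an isomorphism away from $D$, such that $X'$ is regular and the reduced preimage of $D$ is a strict normal crossing divisor. The analytification of $X'$ over $X$ is smooth and qcqs, and $U$ is the complement of this divisor in it. So the previous case applies.

Finally, by the Mayer--Vietoris sequence and the five lemma, a union of two $\f_1$-compact open subspaces is $\f_1$-compact if their intersection is. Induction on the size of a cover by rational subsets settles the case where $X$ is a quasi-compact open subspace of an affinoid. Induction on the size of an affinoid cover then settles every qcqs $X$.
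\end{proof}

The following remarks are not used in the proofs.

\begin{rem}\label{easy}
We outline why the quoted almost isomorphism \eqref{primitive} is an easy case of Scholze's theorem. Let $\phi_s(z)=z^{p^s}$, let $\g=\varinjlim_s\phi_{s*}\F_p$ on $\PP^1_S$, and let $\gamma$ generate $\Z_p(1)$. There is an exact sequence
$$0\to\F_p\to\g\xrightarrow{\gamma-1}\g\to(\F_p)_{\{0,\infty\}}\to0.$$
The last term is handled by Lemma \ref{inputs}(1), so it is enough to compare $R\pi_*\g\otimes\OO^+/p$ with $R\pi_*(\g\otimes\OO^+/p)$. The former is $\OO^+/p$, as $\phi_1^*h=0$. The latter is the cohomology of the perfectoid projective line. Over an affinoid perfectoid $\Spa(R,R^+)$ it is almost computed by the \v Cech complex
$$(R^+/p)[z^{1/p^\infty}]\oplus(R^+/p)[z^{-1/p^\infty}]\longrightarrow(R^+/p)[z^{\pm1/p^\infty}],$$
whose differential is surjective with kernel $R^+/p$.
\end{rem}

\begin{rem}\label{nonqs}
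Theorem \ref{main} fails without quasi-separatedness. Take $K^+=\OO_K$, glue two closed unit discs along the union of the circles $C_k=\{|z|=|p|^k\}$, and let $D$ consist of the two origins. Let $U_n=\{|z|\geq|p|^n\}$. By Proposition \ref{purity} and Lemma \ref{inputs}(1), a section of $\f_1$ on the punctured disc is constant near the origin. Choose a constant in $\m/p\m$ that is not killed by $\m$. Consider the section equal to this constant on $C_k$ for even $k>n$, and to $0$ on the other circles. Its Mayer--Vietoris boundary in $H^1(U,\f_1)$ vanishes on $U_n$ but is not killed by $\m$.
\end{rem}

\section{The proof of Theorem \ref{mainlog}}\label{prooflog}

We use log adic spaces as in \cite{DLLZ}, and define $\f_m$ and $\f$ on Kummer \'etale sites by the same formulas as before. The following statement takes the place of Proposition \ref{purity}.

\begin{prop}\label{logpurity}
Let $X$ be an fs log adic space, log smooth over $\Spa(K,K^+)$, and let $j:X_{\tr}\to X$ be the inclusion. Then $\f\to Rj_*\f$ is an isomorphism on $X_{\ket}$.
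\end{prop}

This implies Theorem \ref{mainlog}. Indeed, if $X$ is qcqs, then $H^i_{\ket}(X,-)$ commutes with direct sums. The proposition for $\f_1$ and $\f_1^{(\N)}$ then shows that $U=X_{\tr}$ is $\f_1$-compact. By \eqref{devissage}, $U$ is $\f_m$-compact and $H^i_{\ket}(X,\f_m)=H^i(U,\f_m)$ for all $m$. Now apply Lemma \ref{criterion}.

\subsection{The toric case}

Let $Q$ be a sharp fs monoid, and let $\E:=\Spa(K\langle Q\rangle,K^+\langle Q\rangle)$ with its standard log structure. Write $T^q$ for the monomial attached to $q\in Q$. Let $o\subset\E$ be the vertex, defined by $T^q=0$ for all $q\neq0$. If $\T$ is the analytified torus with character group $Q^{\mathrm{gp}}$, then
$$W:=\E_{\tr}=\{x\in\T:\ |T^q(x)|\leq1\text{ for all }q\in Q\}$$
is an open submonoid of $\T$, and it acts on $\E$.

Fix a cocharacter $\lambda:\Gm\to\T$ with $\langle q,\lambda\rangle>0$ for all nonzero $q\in Q$. For $c\in\N$ put $t=t_c:=\lambda(p^c)\in W$. Multiplication by $t$ identifies $\E$ with a rational subset $t\E$ of $\E$, and these subsets shrink to $o$ as $c$ grows.

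\begin{lem}\label{contraction}
For $c$ large and every space $Y$, the endomorphisms $(y,x)\mapsto(y,tx^p)$ and $(y,x)\mapsto(y,t)$ of $Y\times W$ induce the same map on $H^i(Y\times W,\f)$.
\end{lem}

\begin{proof}
Call two maps $f,g:W\to W$ \emph{adjacent} if $g=f\cdot v(u)$ for a cocharacter $v$ and a unit $u\in\OO(W)^\times$. We claim that $\mathrm{id}_Y\times tf^p$ and $\mathrm{id}_Y\times tg^p$ then induce the same map on cohomology, provided that $c$ is so large that $t\,v(p^{\pm3})\in W$.

Put $S:=Y\times W$, $a:=1$ and $b:=u^p$. Let $V$ be the preimage of $Y\times W$ under
$$\Phi:S\times\Gm\longrightarrow Y\times\T,\qquad(y,x,z)\longmapsto\bigl(y,\,tf(x)^pv(z)\bigr),$$
and let
$$V':=\{|z|\leq|p|^3\min(1,|b|)\}\ \sqcup\ \{|z|\geq|p|^{-3}\max(1,|b|)\}\ \subset\ \PP^1_S.$$
On the two pieces of $V'$, the function $(z-a)/(z-b)$ equals $u^{-p}(1-z)/(1-z/b)$ and $(1-1/z)/(1-b/z)$ respectively, so it is a $p$-th power. For $q\in Q$, the quantity $|T^q(tf^p)|\cdot|z|^{\langle q,v\rangle}$ is monotone in $|z|$. It is at most $1$ when $z$ is $p^{\pm3}$ or $p^{\pm3}b$, because $t\,v(p^{\pm3})f^p$ and $t\,v(p^{\pm3})g^p$ take values in $W$. Hence it is at most $1$ outside $V'$, which means that $V\cup V'=\PP^1_S$. Lemma \ref{rigidity} gives $a^*\Phi^*=b^*\Phi^*$, and this is the claim.

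It remains to join the constant map $1$ to the identity by a finite chain of adjacent maps. Choose a basis $v_1,\dots,v_d$ of the cocharacters, with dual characters $x_1,\dots,x_d$, so that $\mathrm{id}=v_1(x_1)\cdots v_d(x_d)$. Let $\delta$ be the product of the $T^q$ over a finite generating set of $Q$. On $W$ we have $|\delta|\leq|T^q|\leq1$ for each generator $q$, so every character of $\T$ is bounded on $W$ by a power of $|\delta|^{-1}$. Therefore, for a large integer $C$, the maps
$$f_k:=\lambda(\delta^C)\,v_1(x_1)\cdots v_k(x_k),\qquad0\leq k\leq d,$$
send $W$ to $W$. The required chain is $1,f_0,f_1,\dots,f_d,\mathrm{id}$.
\end{proof}

\subsection{The general case}

\begin{lem}\label{charts}
Let $X$ be as in Proposition \ref{logpurity}. Every point $x\in X$ lies in the image of $Y\times o$ under a strictly \'etale map $Y\times\E\to X$, for some $Q$ and some affinoid space $Y$ with trivial log structure.
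\end{lem}

\begin{proof}
\'Etale locally, $X$ is strictly \'etale over $\Spa(K\langle P\rangle,K^+\langle P\rangle)$ for an fs monoid $P$ \cite[Propositions 3.1.4 and 3.1.10]{DLLZ}. Inverting the elements of $P$ that do not vanish at $x$ gives the direct sum of a group $L$ and a sharp fs monoid $Q$. Let $G$ be the analytification of $\Spec K[L]$. After shrinking $X$, we obtain a strictly \'etale map $X\to G\times\E$ sending $x$ into $G\times o$.

Let $Y$ be an affinoid neighborhood of $x$ in $X\times_\E o$; it is \'etale over $G$. The \'etale map $X\times_{G\times\E}(Y\times\E)\to Y\times\E$ has a tautological section over $Y\times o$. The \'etale topos of $Y\times o$ is the limit of those of its neighborhoods $Y\times t\E$ \cite[Proposition 2.4.4]{Hub}, so the section extends over $Y\times t\E$ for $c$ large. The resulting map $Y\times t\E\to X$ is a map of strictly \'etale spaces over $G\times\E$, and is therefore strictly \'etale. Finally, $t\E\simeq\E$.
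\end{proof}

\begin{proof}[Proof of Proposition \ref{logpurity}]
The sheaf $R^ij_*\f$ is associated with the presheaf $X'\mapsto H^i(X'_{\tr},\f)$ on $X_{\ket}$, and every $X'\in X_{\ket}$ is again log smooth. Cover $X'$ by maps $Y\times\E\to X'$ as in Lemma \ref{charts}, one for each point. Precompose each of them with the endomorphism $(y,x)\mapsto(y,tx^p)$ of $Y\times\E$, with $c$ large. This endomorphism is Kummer \'etale and maps $Y\times o$ onto itself, so we still have a covering.

By Lemma \ref{contraction}, on each member of this covering the pullback of any $\xi\in H^i(X'_{\tr},\f)$ comes from $H^i(Y,\f)$. If $i>0$, it therefore vanishes \'etale locally on $Y$. If $i=0$, it extends to $Y\times\E$. Hence $R^ij_*\f=0$ for $i>0$, and $\f\to j_*\f$ is surjective.

For injectivity, let $s\in\f(X')$ vanish on $X'_{\tr}$. After passing to a covering, we may assume that $s$ comes from a section of $\f$ on $X'_{\et}$. Pull this section back along a map $Y\times\E\to X'$ as in Lemma \ref{charts}, and let $s_0\in\f(Y)$ be its restriction to $Y\times o$. By Lemma \ref{inputs}(1), $s$ agrees with the pullback of $s_0$ on a neighborhood of $Y\times o$. Since $Y$ is affinoid, this neighborhood contains $Y\times t\E$ for $c$ large. But $s$ vanishes on $Y\times\{t\}\subset Y\times W$, so $s_0=0$. Thus $s$ vanishes near $Y\times o$. This applies around every point of $X'$, so $s=0$.
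\end{proof}

\begin{rem}
Lemma \ref{inputs} also holds for the constant sheaves $\F_p$ and $\F_p^{(\N)}$. The proofs above therefore give Theorems \ref{main} and \ref{mainlog} with $\Z/p^m$ in place of $\OO^+/p^m$ and without the word ``almost''.
\end{rem}

\end{document}
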